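\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{Remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CIc}{C^\infty_{\mathrm c}}
\newcommand{\Ch}{\mathscr C}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A commutator proof for internal waves]{A commutator proof for internal waves\\ in aquariums with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
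We give a short proof of Li's theorem on the long-time behavior of forced internal waves in a two-dimensional aquarium with characteristic corners. The Morse--Smale condition yields a smooth vector field, tangent to the boundary, whose commutator with the stationary operator is coercive on $H^1_0$. Mourre's differential inequality then gives the limiting absorption principle and the asymptotics, without layer potentials or pseudodifferential operators. This argument also allows $L^2$ forcing and curved corners. The singularities of the limiting profile are read off afterwards from d'Alembert's formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2_{x_1,x_2}$ be a bounded simply connected domain whose boundary is Lipschitz and piecewise smooth. When a stably stratified fluid in $\Omega$ is forced at a frequency $\lambda\in(0,1)$, its stream function obeys, in the linear approximation,
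\begin{equation}\label{eq:waves}
(\partial_t^2\Delta+\partial_{x_2}^2)u=f\cos\lambda t,\qquad u|_{t=0}=\partial_tu|_{t=0}=0,\qquad u|_{\partial\Omega}=0.
\end{equation}
The behavior of $u$ as $t\to\infty$ was determined under a dynamical hypothesis by Dyatlov--Wang--Zworski \cite{DWZ} for smooth domains, and by Li \cite{Li} for domains with corners, such as the trapezoids used in experiments. The purpose of this paper is to give an elementary proof of Li's result.

Give $H^1_0(\Omega)$ the norm $\|\nabla v\|_{L^2}$, and norm $H^{-1}(\Omega)$ so that the Dirichlet Laplacian $\Delta_\Omega:H^1_0\to H^{-1}$ is unitary. The operator $P:=\partial_{x_2}^2\Delta_\Omega^{-1}$ on $H^{-1}$ satisfies $\langle P\Delta v,\Delta v\rangle_{H^{-1}}=\|\partial_{x_2}v\|_{L^2}^2$, so it is self-adjoint and $0\le P\le1$. The solution of \eqref{eq:waves} is
\begin{equation}\label{eq:solution}
u(t)=\Delta_\Omega^{-1}\,\frac{\cos\lambda t-\cos t\sqrt P}{P-\lambda^2}\,f.
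\end{equation}
We write $\bar H^s(\Omega)$ for the space of restrictions to $\Omega$ of elements of $H^s(\R^2)$.

\begin{theorem}\label{thm:evolution}
Let $\Omega$ be Morse--Smale with respect to $\lambda$ (Definition~\ref{def:MS}), and let $f\in L^2(\Omega;\R)$. Let $u_+=\Delta_\Omega^{-1}(P-\lambda^2+i0)^{-1}f$ be the limit \eqref{eq:limit} below. Then
\[
u(t)=\Re\big(e^{i\lambda t}u_+\big)+r(t)+e(t),
\]
where $\sup_{t\ge0}\|r(t)\|_{H^1_0(\Omega)}<\infty$, and $e(t)\to0$ in $\bar H^s(\Omega)$ as $t\to\infty$ for every $s<\frac12$.
\end{theorem}

For $f\in\CIc(\Omega;\R)$ this is \cite[Theorem 1]{Li}. To explain the proof, introduce the positively oriented coordinates
\[
x=\ell^+:=\frac{x_1}{\lambda}+\frac{x_2}{\sqrt{1-\lambda^2}},\qquad
y=\ell^-:=-\frac{x_1}{\lambda}+\frac{x_2}{\sqrt{1-\lambda^2}},
\]
in which $\partial_{x_2}^2-\lambda^2\Delta=4\partial_x\partial_y$. For a real vector field $X=X^+\partial_x+X^-\partial_y$ and $v\in\CIc(\Omega)$,
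\begin{equation}\label{eq:rellich}
\int_\Omega (Xv)_x\,\overline{v_y}+v_x\,\overline{(Xv)_y}
=\int_\Omega(\partial_yX^+)|v_x|^2+(\partial_xX^-)|v_y|^2,
\end{equation}
because the two integrands differ by $\operatorname{div}(v_x\overline{v_y}X)$. We construct an $X$ which is smooth on $\overline\Omega$, corners included, is tangent to $\partial\Omega$, and makes both coefficients on the right positive. This is a positive commutator estimate on all of $H^1_0(\Omega)$, with no error term. Once $X$ is found, the boundary and its corners play no further role in the proof of Theorem~\ref{thm:evolution}.

\subsection{Assumptions on the domain}
We recall the setting of \cite[\S1.1]{Li}. The frequency $\lambda$ is fixed throughout, and the words vertical and horizontal refer to the $(x,y)$-plane.

\begin{definition}
The domain $\Omega$ is \emph{$\lambda$-simple with straight characteristic corners} if the following hold.
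\begin{enumerate}
\item Each of $\ell^\pm|_{\partial\Omega}$ has one maximum point and one minimum point, and is strictly monotone on the two arcs joining them. These four points are distinct. They form the set $\Ch$ of \emph{characteristic points}.
\item Off $\Ch$, the boundary is smooth and $\ell^\pm|_{\partial\Omega}$ have no critical points.
\item A point of $\Ch$ is either a smooth point of $\partial\Omega$ at which the extremum is nondegenerate, or a \emph{corner}, near which $\partial\Omega$ consists of two segments.
\end{enumerate}
\end{definition}

Let $\mathcal K$ be the set of corners. Translations and the symmetries
\begin{equation}\label{eq:sym}
(x,y)\mapsto(y,x),\qquad (x,y)\mapsto(-x,-y)
\end{equation}
bring any characteristic point to \emph{standard position}, meaning that it is the origin and minimizes $y$. Near a corner $\kappa$ in standard position, $\Omega=\{-\alpha_-y<x<\alpha_+y\}$ with $\alpha_\pm>0$. Its \emph{characteristic ratio} is $\alpha_\kappa:=\alpha_+/\alpha_-$.

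For $q\in\partial\Omega$ put $\Gamma^\pm(q):=\Omega\cap\{\ell^\pm=\ell^\pm(q)\}$. This is a vertical ($+$) or horizontal ($-$) \emph{chord} with one end at $q$, and we call its other end $\gamma^\pm(q)$. At an extremum of $\ell^\pm$ the set is empty and $\gamma^\pm(q):=q$. The maps $\gamma^\pm$ are orientation-reversing involutions of $\partial\Omega$, and $b:=\gamma^+\circ\gamma^-$ is the \emph{chess billiard map}. Let $\Sigma$ be the set of its periodic points. As for any orientation-preserving circle homeomorphism, they share one minimal period $n$.

\begin{definition}\label{def:MS}
The domain $\Omega$ is \emph{Morse--Smale with respect to $\lambda$} if it is $\lambda$-simple with straight characteristic corners, $\Sigma\ne\emptyset$, $\Sigma\cap\mathcal K=\emptyset$, and $(b^n)'\neq1$ on $\Sigma$. We denote by $\Sigma^+$ the attracting periodic points, where $(b^n)'<1$, and by $\Sigma^-$ the repelling ones.
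\end{definition}

\subsection{Spectral result}
Theorem~\ref{thm:evolution} does not require any knowledge of the singularities of $u_+$, but the same vector field gives their description too. For $q\notin\Ch$, let $N^*_+\Gamma^\nu(q)$ and $N^*_-\Gamma^\nu(q)$ consist of the conormals to $\Gamma^\nu(q)$ which are respectively positive and negative on the positively oriented tangent to $\partial\Omega$ at $q$. Put
\begin{gather*}
\mathscr O^\pm:=\{b^{\pm k}(\kappa):\kappa\in\mathcal K,\ k\ge1\},\qquad
\sr:=\bigcup_{\kappa\in\mathcal K,\ \nu=\pm}\Gamma^\nu(\kappa),\qquad
\Gamma_\lambda:=\bigcup_{q\in\Sigma,\ \nu=\pm}\overline{\Gamma^\nu(q)},\\
\Lambda^\pm:=\bigcup_{q\in\Sigma^+\cup\mathscr O^+}N^*_\pm\Gamma^-(q)\ \cup\bigcup_{q\in\Sigma^-\cup\mathscr O^-}N^*_\mp\Gamma^+(q),\\
\mathfrak l_\kappa:=\frac{2\pi i}{i\pi-\log\alpha_\kappa},\qquad l:=\min_{\kappa\in\mathcal K}\Re\mathfrak l_\kappa\in(0,\infty].
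\end{gather*}
Let $\widetilde\Omega$ be $\overline\Omega$ with its corners blown up. Near a corner in standard position it has coordinates $r=y\ge0$ and $\tau=x/y\in[-\alpha_-,\alpha_+]$, which we use to define $\bar H^s(\widetilde\Omega)$. Let $\mathcal V$ be the space of smooth vector fields on $\widetilde\Omega$ tangent to the front faces $\{r=0\}$ and to all chords with an end in $\mathscr O^+\cup\mathscr O^-$. These chords include those in $\sr$.

\begin{theorem}\label{thm:spectral}
Let $\Omega$ be Morse--Smale with respect to $\lambda$.
\begin{enumerate}
\item The spectrum of $P$ is purely absolutely continuous near $\lambda^2$. For $f\in L^2(\Omega)$ and $s<\frac12$, the limits
\begin{equation}\label{eq:limit}
u_\pm:=\lim_{\eps\to0+}\Delta_\Omega^{-1}\big(P-(\lambda\mp i\eps)^2\big)^{-1}f
\end{equation}
exist in $\bar H^s(\Omega)$. Hence $(P-\lambda^2\pm i0)^{-1}f=\Delta u_\pm$ exists in $\bar H^{s-2}(\Omega)$.
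\item If $f\in\CIc(\Omega)$, then $\WF(\Delta u_\pm)=\WF(u_\pm)\subset\Lambda^\pm\cup N^*(\sr)$.
\item If $f\in\CIc(\Omega)$, $\chi\in C^\infty(\overline\Omega)$ and $\supp\chi\cap\Gamma_\lambda=\emptyset$, then for all $s<\min(0,l-\frac32)$, $k\ge0$ and $V_1,\dots,V_k\in\mathcal V$,
\begin{equation}\label{eq:conormal}
V_1\cdots V_k(\chi u_\pm)\in\bar H^{s+2}(\widetilde\Omega),\qquad
V_1\cdots V_k(\chi\Delta u_\pm)\in\bar H^{s}(\Omega).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{Remarks}
1. This is \cite[Theorem 2]{Li}, with two changes of formulation from the arXiv version. Neither affects Theorem~\ref{thm:evolution}. First, we list the periodic chords in $\Lambda^\pm$ explicitly. In \cite{Li} they enter as limits of the corner trajectories, which gives the same set when those accumulate at every periodic orbit.

Second, the proof in \cite{Li} obtains a membership of the first kind in \eqref{eq:conormal} and then applies $\Delta$, and the outcome is stated there in $\bar H^s(\widetilde\Omega)$. We measure it in $\bar H^s(\Omega)$. The two scales agree away from the corners, and for $l\ge\frac32$ we prove the statement in both. For $\Re\mathfrak l_\kappa<\frac32$ the change is needed as soon as the leading corner term $(x+i0)^{\mathfrak l_\kappa-2}$ or its conjugate is present. That term is homogeneous of degree $2\mathfrak l_\kappa-4$ in $(r,\tau)$, so by scaling it is not in $\bar H^s(\widetilde\Omega)$ for $s>2\Re\mathfrak l_\kappa-3$.

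\noindent
2. Straightness of the corners is used only for part (3). Theorem~\ref{thm:evolution} and parts (1) and (2) hold, with the same proofs, when the sides of a corner are smooth arcs whose tangents at the corner are neither vertical nor horizontal. Such an extension was anticipated in \cite[\S1.1]{Li}.
\end{Remarks}

\subsection{Related works}
Wave attractors were predicted by Maas--Lam \cite{ML} and observed by Maas et al.\ \cite{MBSL}. The proofs in \cite{DWZ} and \cite{Li} reduce the stationary problem to the boundary with a single layer potential, compute the kernel of the resulting operator, and combine microlocal propagation estimates with a uniqueness theorem and a compactness argument. At corners \cite{Li} also needs the full b-calculus, and H\"older continuity of the spectral measure takes a second compactness argument. For Theorem~\ref{thm:evolution}, Propositions~\ref{prop:field} and~\ref{prop:LAP} replace all of these steps. No result of either paper is used here. For smooth domains \cite{DWZ} also proves Lagrangian regularity at the attractor, which we do not consider.

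Our methods have the following sources. The differential inequality of \S\ref{sec:LAP} is due to Mourre \cite{Mourre}, and its higher order form to Jensen--Mourre--Perry \cite{JMP}. Colin de Verdi\`ere--Saint-Raymond \cite{CS} and Colin de Verdi\`ere \cite{CdV} applied Mourre theory to models of internal waves on closed surfaces, using pseudodifferential conjugate operators built from escape functions. The identity \eqref{eq:rellich} is of the classical Rellich--Morawetz type. For multiplier methods in the Dirichlet problem for the string equation, see Berezanskii \cite[Chapter IV]{Ber}.

The work closest to ours is that of J\'ez\'equel--Wang \cite{JW} on the low viscosity problem. For real-analytic boundaries they use the dynamics to deform $\partial\Omega$ into $\C^2$, and extend the deformation to $\Omega$ by interpolation, so that the stationary operator becomes elliptic. They deduce its invertibility from a boundary reduction and the uniqueness result of \cite{DWZ}. Our operator \eqref{eq:T} can be viewed as a Taylor polynomial of a deformation of this kind. What we add is that the first order term is coercive, which gives invertibility and uniform bounds directly, and that the generating field can be chosen smooth at corners.

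The use of d'Alembert's formula together with $\gamma^\pm$ goes back to John \cite{John}. The gluing in Lemma~\ref{lem:corner} is a local version of Arnold's construction of complex rotation numbers, see \cite{BG}. The last step, from H\"older continuity to long-time asymptotics, follows \cite{CS} and \cite[\S7]{Li}.

\subsection{Organization of the paper}
The vector field is constructed in \S\ref{sec:dynamics}, and the limiting absorption principle is proved in \S\ref{sec:LAP}. In \S\ref{sec:sing} we locate the singularities of $u_\pm$ and finish the proof of Theorem~\ref{thm:spectral}. Theorem~\ref{thm:evolution} is proved in \S\ref{sec:evolution}, which does not depend on \S\ref{sec:sing}.

\section{Dynamical setup}\label{sec:dynamics}

\subsection{Morse--Smale dynamics}
The chords are the edges of a graph with vertex set $\partial\Omega$. Characteristic points have degree one and all other points have degree two. We call the components of this graph \emph{trajectories}.

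\begin{lemma}\label{lem:dynamics}
The set $\Sigma$ is finite and disjoint from $\Ch$, and each of $\gamma^\pm$ exchanges $\Sigma^+$ with $\Sigma^-$. If $q\notin\Sigma^\mp$, then $b^{\pm k}(q)$ approaches $\Sigma^\pm$ as $k\to\infty$. Every trajectory is either a cycle with vertices in $\Sigma$, or an infinite path containing at most one point of $\Ch$.
\end{lemma}

\begin{proof}
The fixed points of $b^n$ form a closed set and are isolated, so $\Sigma$ is finite. On each arc of $\partial\Omega\setminus\Sigma$, the iterates of $b^n$ move all points from a repelling endpoint to an attracting one. Since $\gamma^\pm b\gamma^\pm=b^{-1}$, the involutions exchange attracting and repelling points, and so fix no point of $\Sigma$. Thus $\Sigma\cap\Ch=\emptyset$. A finite trajectory is $b$-invariant, so it lies in $\Sigma$ and has no vertex of degree one. An infinite connected graph with degrees at most two is a path with at most one endpoint.
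\end{proof}

\subsection{The escape field}
Vector fields in this section are real and extend smoothly from $\overline\Omega$ to $\R^2$. We call a field \emph{tangent} if it is tangent to $\partial\Omega\setminus\mathcal K$. By continuity, a tangent field vanishes at the corners. Its flow therefore preserves $\partial\Omega$, and hence $\Omega$.

\begin{proposition}\label{prop:field}
There is a tangent field $X=X^+\partial_x+X^-\partial_y$ such that
\begin{equation}\label{eq:escape}
\partial_yX^+>0\quad\text{and}\quad\partial_xX^->0\qquad\text{on }\overline\Omega.
\end{equation}
\end{proposition}

\begin{proof}
Write $SY:=(\partial_yY^+,\partial_xY^-)$, and call $Y$ \emph{monotone} if both entries are nonnegative on $\overline\Omega$. Tangent monotone fields can be added. By compactness it is enough to find, for each point of $\overline\Omega$ and each of the two entries, a tangent monotone field for which that entry is positive at that point. The symmetries \eqref{eq:sym} preserve monotonicity, and the first one swaps the entries.

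\smallskip\noindent
1. Call the closure of the set of points of $\partial\Omega\setminus\mathcal K$ where $Y$ is not tangent the \emph{defect} of $Y$. Suppose that it lies in an open arc $I\subset\partial\Omega\setminus\Ch$. On $I$, the function $x$ is a coordinate and $\partial_x$ is transversal to the boundary. So there is a unique $\beta\in\CIc(x(I))$ such that $Y+\beta(x)\partial_x$ is tangent along $I$. This correction leaves $SY$ unchanged and moves the defect into $\gamma^+(I)$. In the same way, a correction $\beta(y)\partial_y$ moves it into $\gamma^-(I)$. Thus a defect lying in a small enough arc can be carried along any finite piece of trajectory that avoids $\Ch$, without changing $SY$.

\smallskip\noindent
2. We first treat a periodic vertical chord. It is $\Gamma^+(q)$ for some $q\in\Sigma^+$, and we may assume $x(q)=0$. Take a small arc $I$ around $q$, and let $\rho$ be the map $b^n|_I$ written in the coordinate $x$. Then $\rho(0)=0$ and $0<\rho'\le\sigma$ for a constant $\sigma<1$. On the vertical strip through $I$, let $\psi$ be the function which is affine in $y$, equals $1$ on $I$, and equals $0$ on $\gamma^+(I)$. Choose $\beta\in\CIc(x(I))$ to be a nonincreasing function of $|x|$ with $\beta(0)=1$.

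The defect of $\psi\beta(x)\partial_x$ lies in $I$. Carry it once around the cycle by $2n$ corrections, beginning with a horizontal chord. A field $\beta_1(x)\partial_x+\beta_2(y)\partial_y$ is tangent to an arc $y=g(x)$ exactly when $\beta_2\partial_y=g_*(\beta_1\partial_x)$. So each correction is the pushforward of the preceding term, and the last one is $\tilde\beta(x)\partial_x=\rho_*(\beta\partial_x)$. Multiply this last correction by $1-\psi$. It still removes the defect from $\gamma^+(I)$, but creates none in $I$. The resulting field $Y$ is tangent, and
\[
SY=\big((\beta-\tilde\beta)\,\partial_y\psi,\ 0\big).
\]
Now $\tilde\beta(\rho(x))=\rho'(x)\beta(x)\le\sigma\beta(\rho(x))$, so $\beta-\tilde\beta\ge(1-\sigma)\beta$. Also $\partial_y\psi$ never vanishes. Hence one of $\pm Y$ is monotone, with positive first entry on the closed chord.

Summing over all periodic chords, vertical and horizontal, gives a tangent monotone field $Y_\Sigma$ for which both entries have a positive lower bound on a neighborhood $U\subset\R^2$ of $\Sigma$.

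\smallskip\noindent
3. Now let $\Gamma$ be a nonperiodic vertical chord. By Lemma~\ref{lem:dynamics} we can name its ends $p,q$ so that the sequence $q,\gamma^-(q),b(q),\dots$ avoids $\Ch$. We claim that there is a monotone field $Y$, with defect in an arbitrarily small arc around $q$, such that
\begin{equation}\label{eq:local}
\partial_yY^+>0\ \text{ on }\overline\Gamma,\qquad\text{and}\qquad\partial_xY^-(p)>0\ \text{ if }p\in\Ch.
\end{equation}
By symmetry assume that $p=0$ is the lower end, and write the boundary near $p$ as $y=g(x)$. If $p\notin\Ch$, take $Y=\beta(x)(y-g(x))\partial_x$, where $\beta\ge0$ has small support and $\beta(0)=1$.

If $p\in\Ch$, then $p$ is in standard position. At a smooth point, where $g''(0)>0$, put
\[
Z:=(1+y-g(x))\,\partial_x+g'(x)\,\partial_y.
\]
At a corner, whose sides lie on smooth graphs $y=g_j(x)$ with $g_1'(0)>0>g_2'(0)$, put
\[
Z:=(y-g_2(x))\big(\partial_x+g_1'(x)\partial_y\big)+(y-g_1(x))\big(\partial_x+g_2'(x)\partial_y\big).
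\]
In both cases $Z$ is tangent near $p$ and $\partial_yZ^+$ is a positive constant. Moreover $\partial_xZ^-(0)$ equals $g''(0)$ or $-2g_1'(0)g_2'(0)$, and so is positive. Let $\beta\ge0$ have small support and equal $1$ near $0$, and set
\[
Y:=\beta(g(x))\,Z^+\partial_x+\beta(y)\,Z^-\partial_y.
\]
The cutoff $\beta(g(x))$ is smooth even at a corner, since it is constant near $x=0$. On $\overline\Omega$ the second term is supported near $p$, because $p$ is the only minimum of $y$. On the boundary near $p$ we have $Y=\beta(y)Z$, which is tangent. This proves the claim.

\smallskip\noindent
4. Fix $\chi\in\CIc(U)$ equal to $1$ near $\Sigma$. Since $b^k(q)$ approaches $\Sigma$, Step 1 lets us carry the defect of the field in Step 3 into the set where $\chi=1$. Call the new field $Y$ again. Then $(1-\chi)Y+MY_\Sigma$ is tangent. For large $M$ it is monotone and satisfies \eqref{eq:local}.

The closed vertical chords cover $\overline\Omega$ except for the two extrema of $x$. Those points are handled by the second part of \eqref{eq:local}, with $x$ and $y$ exchanged. So the first entry can be made positive at any given point, and by symmetry so can the second.
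\end{proof}

We fix such a field $X$ for the rest of the paper.

\section{Limiting absorption principle}\label{sec:LAP}

For $z\in\C$ put $Q(z):=\partial_{x_2}^2-z\Delta:H^1_0\to H^{-1}$. For nonreal $z$ its inverse is
\[
R(z):=\Delta_\Omega^{-1}(P-z)^{-1}.
\]
We write $(\cdot,\cdot)$ for the $L^2(\Omega)$ inner product and for the pairing of $H^{-1}$ with $H^1_0$ that extends it. Adjoints refer to this pairing. In particular $X:H^1_0\to L^2$ and $X^*:L^2\to H^{-1}$ are bounded.

\subsection{The positive commutator}
Let $U_tv:=v\circ e^{tX}$, a group of bounded operators on $H^1_0(\Omega)$. By a change of variables, $U_t^*Q(z)U_t$ is a second order operator in divergence form whose coefficients are smooth on $\R_t\times\overline\Omega$ and affine in $z$. It is therefore smooth in $t$ in the operator norm $H^1_0\to H^{-1}$, and we set
\[
Q_k(z):=\partial_t^k\big(U_t^*Q(z)U_t\big)\big|_{t=0}.
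\]
Since $(Q(\lambda^2)v,v)=-4\Re\int_\Omega v_x\overline{v_y}$, the identity \eqref{eq:rellich} gives
\[
(Q_1(\lambda^2)v,v)=-4\int_\Omega(\partial_yX^+)|v_x|^2+(\partial_xX^-)|v_y|^2
\]
for $v\in\CIc(\Omega)$, and by density for $v\in H^1_0$. By \eqref{eq:escape} there are $c>0$ and $\delta\in(0,\lambda^2)$ such that
\begin{equation}\label{eq:positive}
-\Re(Q_1(z)v,v)\ge2c\|v\|_{H^1_0}^2\qquad\text{for }|z-\lambda^2|<\delta.
\end{equation}
Put $D_\pm:=\{|z-\lambda^2|<\delta,\ \pm\Im z>0\}$. Fix $N\ge1$ and define
\begin{equation}\label{eq:T}
T=T_\eps(z):=\sum_{k=0}^N\frac{(i\eps)^k}{k!}Q_k(z).
\end{equation}
The case $N=1$ suffices for Theorem~\ref{thm:evolution}. Constants below may depend on $N$, but not on $z$ or $\eps$.

\begin{lemma}\label{lem:G}
There is $\eps_0>0$ such that $T:H^1_0\to H^{-1}$ is invertible for $z\in D_-$ and $0\le\eps\le\eps_0$. The inverse $G=G_\eps(z)$ is smooth in $(\eps,z)$, equals $R(z)$ at $\eps=0$, and satisfies
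\begin{equation}\label{eq:quadratic}
c\eps\|Gf\|_{H^1_0}^2\le|(f,Gf)|,\qquad c\eps\|G^*f\|_{H^1_0}^2\le|(f,Gf)|.
\end{equation}
With $E:=i^{N+1}Q_{N+1}(z)/N!$, we have, as operators on $L^2$,
\begin{equation}\label{eq:ODE}
\partial_\eps G=-i(XG+GX^*)+\eps^NGEG.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Im(Q(z)v,v)=\Im z\,\|v\|_{H^1_0}^2$. Together with \eqref{eq:positive}, this gives for small $\eps$
\[
-\Im(Tv,v)\ge(|\Im z|+c\eps)\|v\|_{H^1_0}^2.
\]
Invertibility follows from the Lax--Milgram lemma, and \eqref{eq:quadratic} follows by taking $v=Gf$ and $v=G^*f$.

Let $T':=\partial_t(U_t^*TU_t)|_{t=0}$. By the group law, $T'$ is the sum \eqref{eq:T} with $Q_{k+1}$ in place of $Q_k$, so $\partial_\eps T=iT'-\eps^NE$. For $f,g\in\CIc(\Omega)$, differentiate
\[
\big((U_t^*TU_t)^{-1}f,g\big)=(GU_{-t}^*f,U_{-t}^*g)
\]
at $t=0$. This gives $GT'G=GX^*+XG$, first on $\CIc(\Omega)$ and then on $L^2$ by density. Since $\partial_\eps G=-G(\partial_\eps T)G$, we obtain \eqref{eq:ODE}.
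\end{proof}

\subsection{Resolvent estimates}

\begin{proposition}\label{prop:LAP}
For each $s<\frac12$, the family $R(z):L^2(\Omega)\to\bar H^s(\Omega)$ is bounded and uniformly H\"older continuous on each of $D_\pm$. It therefore has H\"older continuous boundary values $R(\mu\pm i0)$ for $|\mu-\lambda^2|<\delta$.
\end{proposition}

\begin{proof}
Since $R(\bar z)f=\overline{R(z)\bar f}$, we only consider $D_-$. We may assume $s\ge0$.

\smallskip\noindent
1. Let $M(\eps):=\|G_\eps\|_{L^2\to L^2}$. By \eqref{eq:quadratic} and duality,
\[
\|G_\eps\|_{L^2\to H^1_0}+\|G_\eps\|_{H^{-1}\to L^2}\le C(M/\eps)^{1/2}.
\]
In particular $M(\eps_0)\le C$, by the Poincar\'e inequality. From \eqref{eq:ODE} we get
\[
\|\partial_\eps G_\eps\|_{L^2\to L^2}\le C(M/\eps)^{1/2}+C\eps^{N-1}M\le C\eps^{-1/2}(1+M).
\]
As $\eps^{-1/2}$ is integrable, Gr\"onwall's inequality applied from $\eps_0$ downwards shows that $M\le C$ on $[0,\eps_0]$. Hence
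\begin{equation}\label{eq:bounds}
\|G_\eps\|_{L^2\to H^1_0}+\|G_\eps\|_{H^{-1}\to L^2}+\|\partial_\eps G_\eps\|_{L^2\to L^2}\le C\eps^{-1/2}.
\end{equation}

\smallskip\noindent
2. By \eqref{eq:bounds}, the operator $G_\eps-G_{\eps/2}$ has norm $O(\eps^{1/2})$ from $L^2$ to $L^2$, and $O(\eps^{-1/2})$ from $L^2$ to $H^1_0$. By interpolation its norm from $L^2$ to $\bar H^s$ is $O(\eps^{1/2-s})$. Summing over $\eps=2^{-j}\eps_0$ gives $\|R(z)\|_{L^2\to\bar H^s}\le C_s$.

\smallskip\noindent
3. Since $\partial_zG=-G(\partial_zT)G$, the bounds \eqref{eq:bounds} give $\|\partial_zG_\eps\|_{L^2\to L^2}\le C/\eps$. They also give $\|G_\eps(z)-R(z)\|_{L^2\to L^2}\le C\eps^{1/2}$. Thus for $z,z'\in D_-$,
\[
\|R(z)-R(z')\|_{L^2\to L^2}\le C\big(\eps^{1/2}+|z-z'|/\eps\big).
\]
Taking $\eps$ to be a small multiple of $|z-z'|^{2/3}$ bounds this by $C|z-z'|^{1/3}$. Interpolation with Step 2, applied with an index in $(s,\frac12)$, gives H\"older continuity from $L^2$ to $\bar H^s$.
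\end{proof}

For $f\in L^2$, Stone's formula and Proposition~\ref{prop:LAP} give, for all continuous $\psi$ with compact support in $(\lambda^2-\delta,\lambda^2+\delta)$,
\begin{equation}\label{eq:stone}
\Delta_\Omega^{-1}\psi(P)f=\int\psi(\mu)\nu(\mu)\,d\mu,\qquad
\nu(\mu):=\frac{R(\mu+i0)f-R(\mu-i0)f}{2\pi i}.
\end{equation}

\section{Propagation of singularities}\label{sec:sing}

In this section $f\in\CIc(\Omega)$ and $u_+=R(\lambda^2-i0)f$. We use only the basic properties of wavefront sets from \cite[\S\S8.1--8.2]{H1}.

\subsection{The radiation condition}

\begin{lemma}\label{lem:radiation}
Every $(m,\xi)\in\WF(u_+)$ satisfies $\xi(X(m))\le0$.
\end{lemma}

\begin{proof}
Put $f_\eps:=\sum_{k\le N}(i\eps X^*)^kf/k!$ and $v_\eps:=G_\eps(z)f_\eps$. Then $v_\eps$ is bounded in $L^2$, and by \eqref{eq:ODE} and \eqref{eq:bounds},
\[
(\partial_\eps+iX)v_\eps=G(\partial_\eps-iX^*)f_\eps+\eps^NGEGf_\eps=O_{L^2}(\eps^{N-1}).
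\]
Near a point $m\in\Omega$ with $X(m)\ne0$, choose coordinates $w=(w_1,w_2)$ in which $X=\partial_{w_1}$. For a cutoff $\chi$ in this chart put $\chi_\eps:=\sum_{k\le N}(-i\eps\partial_{w_1})^k\chi/k!$, and let
\[
J(\eps):=\int e^{-iw\cdot\eta-\eps\eta_1}\chi_\eps v_\eps\,dw.
\]
The operator $\partial_\eps+i\partial_{w_1}$ annihilates the exponential and maps $\chi_\eps$ to $O(\eps^N)$. So $|J'(\eps)|\le C\eps^{N-1}e^{-\eps\eta_1}$, while $|J(\eps_0)|\le Ce^{-\eps_0\eta_1}$. It follows that $|J(0)|\le C\eta_1^{-N}$ for $\eta_1\ge1$. Letting $z\to\lambda^2$ in $D_-$ gives the same bound for $\widehat{\chi u_+}(\eta)$, and $N$ is arbitrary.
\end{proof}

To use this we need the direction of $X$ at the periodic points. We order the tangent vectors at a smooth point of $\partial\Omega$ by the counterclockwise orientation.

\begin{lemma}\label{lem:sign}
We have $X<0$ on $\Sigma^+$ and $X>0$ on $\Sigma^-$.
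\end{lemma}

\begin{proof}
At $q\in\Sigma$ we have $dx(\gamma^+_*X-X)=X^+(\gamma^+q)-X^+(q)$. By \eqref{eq:escape} this is positive if $q$ is the lower end of its vertical chord, and negative if it is the upper end. The form $dx$ has these same signs on the positive tangent, so $\gamma^+_*X>X$. Likewise $\gamma^-_*X<X$, because $dy$ is positive at the right end of a horizontal chord. Since $\gamma^+_*$ reverses order, $b_*X>\gamma^+_*X>X$ on $\Sigma$. Iterating gives $(b^n)'X>X$, which is the claim.
\end{proof}

\subsection{Reduction to boundary}
Let $u_0(x,y):=\frac14\int_{-\infty}^x\int_{-\infty}^yf$, so that $u_0\in C^\infty(\R^2)$ and $4\partial_x\partial_yu_0=f$.

\begin{lemma}\label{lem:dalembert}
There are functions $F_\pm$ on the open intervals $\ell^\pm(\Omega)$, lying in $H^s_{\mathrm{loc}}$ for all $s<\frac12$, such that $u_+=u_0+F_+(x)+F_-(y)$ in $\Omega$. They satisfy
\begin{equation}\label{eq:boundary}
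u_0+F_+(x)+F_-(y)=0\qquad\text{almost everywhere on }\partial\Omega.
\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_x\partial_y(u_+-u_0)=0$, and the vertical and horizontal sections of $\Omega$ are intervals. This gives the decomposition with distributions $F_\pm$. Their regularity follows from that of $u_+$, by integrating against a test function of the other variable on small rectangles.

Near a point of $\partial\Omega\setminus\Ch$ write the boundary as $y=g(x)$, where $g'\ne0$. Let $\phi=(y-g(x))\psi$, with $\psi\in\CIc(\R^2)$ supported near that point. Since $R(z)f$ and $\phi$ lie in $H^1_0$, we have $\int_\Omega R(z)f\cdot Q(z)\phi=\int_\Omega f\phi$. Letting $z\to\lambda^2$ gives the first equality in
\[
0=\int_\Omega(4u_+\phi_{xy}-f\phi)\,dx\,dy=\pm4\int\big[(u_0+F_++F_-)\psi\big]_{y=g(x)}\,g'(x)\,dx.
\]
The second is an integration by parts when $F_\pm$ are smooth, and extends to $F_\pm\in L^2_{\mathrm{loc}}$ by continuity. As $\psi$ is arbitrary, \eqref{eq:boundary} follows.
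\end{proof}

By \eqref{eq:boundary}, the functions $F_+(x)$ and $F_-(y)$ have the same wavefront set on the curve $\partial\Omega\setminus\Ch$. Let $W^+$ and $W^-$ be the sets of points over which it contains the positive and the negative covectors, respectively. The first function is $\gamma^+$-invariant and the second is $\gamma^-$-invariant. So whenever $q,q'\notin\Ch$ are joined by a chord,
\begin{equation}\label{eq:flip}
q\in W^+\iff q'\in W^-.
\end{equation}
In $\Omega$ the two functions have disjoint wavefront sets, and every chord has an end outside $\Ch$. Hence
\begin{equation}\label{eq:WF}
\WF(u_+)=\bigcup_{\mu,\nu=\pm}\ \bigcup_{q\in W^\mu}N^*_\mu\Gamma^\nu(q).
\end{equation}

\begin{lemma}\label{lem:propagation}
We have $W^\pm\subset\Sigma^\pm\cup\mathscr O^\pm$. If $p\in\Ch$ is an extremum of $\ell^\mp$, then near $\ell^\pm(p)$ the wavefront set of $F_\pm$ contains covectors of at most one sign. If this $p$ is not a corner, then $F_\pm$ is smooth near $\ell^\pm(p)$, and $F_\mp$ is smooth up to $\ell^\mp(p)$.
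\end{lemma}

\begin{proof}
1. Let $q\in W^\pm$. Apply Lemma~\ref{lem:radiation} on $N^*_\pm\Gamma^+(q)$ and let the base point tend to $q$. This gives $\pm X(q)\le0$. By Lemma~\ref{lem:sign}, $W^\pm$ avoids a neighborhood of $\Sigma^\mp$.

Now let $q\in W^+\setminus\Sigma^+$. If the sequence $q,\gamma^+(q),b^{-1}(q),\dots$ avoided $\Ch$, then by \eqref{eq:flip} the points $b^{-k}(q)$ would stay in $W^+$ while approaching $\Sigma^-$, which is impossible. Let $p$ be its first term in $\Ch$. Either $p=b^{-k}(q)$, or $p=\gamma^+b^{1-k}(q)$, for some $k\ge1$. In the second case $p$ is fixed by $\gamma^-$, so again $p=b^{-k}(q)$. The same argument applies to $W^-$ with the sequence $q,\gamma^-(q),b(q),\dots$, and we conclude that
\begin{equation}\label{eq:W}
W^\pm\subset\Sigma^\pm\cup\{b^{\pm k}(p):p\in\Ch,\ k\ge1\}.
\end{equation}

\smallskip\noindent
2. Let $p$ be an extremum of $\ell^\mp$, and put $q:=\gamma^\pm(p)=b^{\pm1}(p)$. The point $p$ is not periodic and is the only characteristic point on its trajectory, so $q\notin W^\mp$ by \eqref{eq:W}. Since $\ell^\pm(q)=\ell^\pm(p)$ and wavefront sets are closed, the second assertion follows.

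\smallskip\noindent
3. Suppose that $p$ is a smooth point, in standard position. Near $p$ choose a coordinate $\theta$ on $\partial\Omega$ with $y=\theta^2$. Since $x$ is also a coordinate there, Step 2 and \eqref{eq:boundary} show that $F_-(\theta^2)$ has wavefront set of at most one sign. Being even, this function is smooth near $0$. Hence $F_+$ is smooth near $0$. Also $F_-$ is smooth up to $0$, because a smooth even function of $\theta$ is a smooth function of $\theta^2$ \cite{Whitney}. In particular $q\notin W^+\cup W^-$, and by \eqref{eq:flip} the same holds along the whole trajectory of $p$. So $\Ch$ can be replaced by $\mathcal K$ in \eqref{eq:W}.
\end{proof}

\subsection{The singularity at a corner}

\begin{lemma}\label{lem:corner}
Let $F$ be compactly supported and lie in $H^s(\R)$ for all $s<\frac12$, with $\WF(F)\subset\{\xi>0\}$. Suppose that $\alpha>0$ and that $F(\alpha t)=F(-t)$ for almost all small $t>0$. Then near $0$,
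\[
F(t)=\Phi\big((t+i0)^{\mathfrak l}\big),\qquad\mathfrak l:=\frac{2\pi i}{i\pi-\log\alpha},
\]
where $\Phi$ is smooth near $0\in\C$.
\end{lemma}

\begin{proof}
1. The symmetry of $F$ reverses orientation, so the wavefront condition forces $F$ to be smooth at small $t\neq0$. Write $F=F_1+F_2$ with $\widehat F_1=\mathbf 1_{\xi>0}\widehat F$. Then $F_2$ is smooth, and $F_1\in L^p(\R)$ for $2\le p<\infty$ by Sobolev embedding. Extend $F_1$ holomorphically to $\Im w>0$ by its Poisson integral. Extend $F_2$ to a smooth function whose $\bar\partial$ vanishes to infinite order on $\R$, using Borel's lemma. On a small closed upper half-disc, the sum $\widetilde F(w)$ is continuous away from $0$ and lies in every $L^p$, $p<\infty$. All derivatives of $\bar\partial\widetilde F$ are $O((\Im w)^\infty)$.

\smallskip\noindent
2. The strip $0\le\Im\log w\le\pi$ is a fundamental domain for translation of $\log w$ by $i\pi-\log\alpha=2\pi i/\mathfrak l$. Therefore $\zeta=w^{\mathfrak l}$ maps $\{\Im w\ge0\}\setminus\{0\}$ onto $\C\setminus\{0\}$, and identifies only the pairs $\alpha t$, $-t$ with $t>0$. The image $L$ of these pairs is a logarithmic spiral or a ray. Moreover $|\zeta|$ is comparable to $|w|^{\Re\mathfrak l}$, and $\Re\mathfrak l>0$. Thus $\widetilde F(w)=\Phi(w^{\mathfrak l})$, where $\Phi$ is continuous on a punctured disc and smooth off $L$. The Jacobian $|\mathfrak lw^{\mathfrak l-1}|^2$ is locally in $L^p$ for some $p>1$, so $\Phi\in L^2$ by H\"older's inequality.

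\smallskip\noindent
3. Off $L$ we have $\bar\partial\Phi=\bar\partial\widetilde F\big/\,\overline{\mathfrak lw^{\mathfrak l-1}}$. All $\zeta,\bar\zeta$-derivatives of this function are $O((\Im w)^\infty)$, so it extends by zero to a smooth function $h$ on the disc. Let $\Phi_0$ be a smooth solution of $\bar\partial\Phi_0=h$ near $0$. By Morera's theorem $\Phi-\Phi_0$ is holomorphic across $L$. Being in $L^2$, it has a removable singularity at $0$. Hence $\Phi$ is smooth.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spectral}}
1. The limits \eqref{eq:limit} exist by Proposition~\ref{prop:LAP}. For $f\in L^2$ and $\psi$ as in \eqref{eq:stone}, we have $\langle\psi(P)f,f\rangle_{H^{-1}}=-\int\psi(\mu)(\nu(\mu),f)\,d\mu$. So the spectral measure of $f$ is absolutely continuous on $(\lambda^2-\delta,\lambda^2+\delta)$. Since $L^2$ is dense in $H^{-1}$, part (1) follows. By complex conjugation it suffices to prove the other parts for $u_+$.

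\smallskip\noindent
2. By Lemma~\ref{lem:propagation}, the terms of \eqref{eq:WF} with $\nu=-\mu$ lie in $\Lambda^+$. Consider a term with $\nu=\mu$, and let $q'=\gamma^\mu(q)$. If $q'\notin\Ch$, the term equals $N^*_{-\mu}\Gamma^\mu(q')$ with $q'\in W^{-\mu}$, which is of the first kind. If $q'\in\Ch$, then $q'$ is a corner by Lemmas~\ref{lem:propagation} and~\ref{lem:dynamics}, and the term lies in $N^*(\sr)$. As $\Delta$ is elliptic, this proves part (2).

\smallskip\noindent
3. If there are no corners, Lemma~\ref{lem:propagation} shows that $\chi u_+\in C^\infty(\overline\Omega)$, and part (3) follows. Otherwise let $\mathcal S$ be the class of compactly supported functions $F$ on $\R$, smooth off $0$, such that
\[
|(t\partial_t)^kF(t)|\le C_k|t|^{l}\qquad\text{for all }k\ge0.
\]
Say that a function is \emph{conormal at $c$} if near $c$ it is the sum of a smooth function and $F(\cdot-c)$ with $F\in\mathcal S$. This property is preserved by local diffeomorphisms.

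Place a corner $\kappa$ in standard position. Since $f$ vanishes near $\kappa$, there $u_0=A_+(x)+A_-(y)$ with $A_\pm$ smooth. For $F:=F_++A_+$, the condition \eqref{eq:boundary} reads
\[
F(\alpha_+y)=-(F_-+A_-)(y)=F(-\alpha_-y)\qquad\text{for small }y>0.
\]
By Lemma~\ref{lem:propagation}, we can apply Lemma~\ref{lem:corner} with $\alpha=\alpha_\kappa$ to a cutoff of $F$ or of $\overline F$. So $F_+$ is conormal at $0$, and so is an extension of $F_-$. Applying \eqref{eq:boundary} at the successive points $q$ of the trajectory of $\kappa$, we find that $F_\pm$ is conormal at $\ell^\pm(q)$ for each of them.

The compact set $\ell^\pm(\supp\chi)$ avoids $\ell^\pm(\Sigma)$, so it contains only finitely many of these values. At its other points $F_\pm$ is smooth, by Lemma~\ref{lem:propagation}. Thus near $\supp\chi$, the function $u_+$ is an element of $C^\infty(\overline\Omega)$ plus finitely many terms
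\[
F(t),\qquad F\in\mathcal S,\quad t=\ell^\pm-\ell^\pm(q),\quad q\in\mathcal K\cup\mathscr O^+\cup\mathscr O^-.
\]

\smallskip\noindent
4. It remains to check \eqref{eq:conormal} for one such term. Near a front face on which it vanishes, $t$ equals $\pm r$ or $\pm r\tau$. Elsewhere it can vanish only on a chord to which the fields in $\mathcal V$ are tangent. Hence $Vt\in t\,C^\infty(\widetilde\Omega)$ for $V\in\mathcal V$. Also $\mathcal S$ is invariant under $t\partial_t$, the distribution $\Delta F(t)$ is a constant multiple of $F''(t)$, and $t\partial_tF''=(tF'-2F)''$. So the two expressions in \eqref{eq:conormal} are finite sums of terms $aF(t)$ and $aF''(t)$ respectively, with $a\in C^\infty(\widetilde\Omega)$ and $F\in\mathcal S$.

Let $0\le\sigma<l+\frac12$, and use smooth dyadic partitions of unity. The piece of $F$ on $|t|\sim2^{-j}$ has $H^\sigma(\R)$ norm $O(2^{-j(l+1/2-\sigma)})$. The piece of $F(\pm r\tau)$ on $|r|\sim2^{-j}$, $|\tau|\sim2^{-k}$ has $H^\sigma(\R^2)$ norm $O(2^{-(j+k)(l+1/2-\sigma)})$. Both bounds follow by interpolation from the corresponding ones at integer orders, and both are summable. This proves the first part of \eqref{eq:conormal}, and shows that $F''(t)\in\bar H^s(\Omega)$.

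Finally, the derivatives of $a$ of order $j$ in $(x,y)$ are $O(\operatorname{dist}(\cdot,\partial\Omega)^{-j})$. By Hardy's inequality, multiplication by $a$ is bounded on $H^m_0(\Omega)$ for every integer $m\ge0$. By duality and interpolation it is bounded on $\bar H^s(\Omega)$ for $s\le0$. This proves the second part of \eqref{eq:conormal}. If $l\ge\frac32$, then $aF''(t)=O(|t|^{-1/2})$ lies in $L^p(\widetilde\Omega)$ for all $p<2$, and hence also in $\bar H^s(\widetilde\Omega)$ for all $s<0$, as claimed in Remark 1. \qed

\section{Evolution problem}\label{sec:evolution}

\begin{proof}[Proof of Theorem~\ref{thm:evolution}]
1. Choose a real $\varphi\in\CIc((\lambda^2-\delta,\lambda^2+\delta))$ equal to $1$ near $\lambda^2$, and put
\[
g:=\frac{1-\varphi(P)}{P-\lambda^2}f\in H^{-1}(\Omega),\qquad r(t):=-\Delta_\Omega^{-1}\cos(t\sqrt P)\,g.
\]
Then $\|r(t)\|_{H^1_0}\le\|g\|_{H^{-1}}$ for all $t$.

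\smallskip\noindent
2. Fix $s<\frac12$. With $\nu$ as in \eqref{eq:stone}, define
\[
\rho(\omega):=\frac{2(\lambda+\omega)}{2\lambda+\omega}\,(\varphi\nu)\big((\lambda+\omega)^2\big)\quad\text{for }\omega>-\lambda,
\]
and $\rho(\omega):=0$ otherwise. By Proposition~\ref{prop:LAP}, $\rho$ is a compactly supported H\"older continuous function with values in $\bar H^s(\Omega)$. Since $f$ is real, so are $g$ and $\rho(\omega)$. Split $f=(1-\varphi(P))f+\varphi(P)f$ in \eqref{eq:solution} and \eqref{eq:limit}, apply \eqref{eq:stone} to the second part, and substitute $\mu=(\lambda+\omega)^2$. We obtain
\begin{align*}
u(t)-r(t)&=\Re\Big[e^{i\lambda t}\Big(\Delta_\Omega^{-1}g+\int\frac{1-e^{i\omega t}}{\omega}\rho(\omega)\,d\omega\Big)\Big],\\
u_+&=\Delta_\Omega^{-1}g+\int\frac{\rho(\omega)}{\omega+i0}\,d\omega.
\end{align*}
Therefore
\[
e(t):=u(t)-r(t)-\Re\big(e^{i\lambda t}u_+\big)=-\Re\Big[e^{i\lambda t}\int\frac{e^{i\omega t}}{\omega+i0}\rho(\omega)\,d\omega\Big].
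\]

\smallskip\noindent
3. By H\"older continuity we can write
\[
\rho(\omega)=\frac{i\rho(0)}{\omega+i}+\omega\rho_1(\omega),\qquad\rho_1\in L^1(\R;\bar H^s(\Omega)).
\]
For $t>0$ the first term contributes nothing to the last integral, as one sees by closing the contour in the upper half-plane. The second contributes $\int e^{i\omega t}\rho_1(\omega)\,d\omega$, which tends to $0$ in $\bar H^s(\Omega)$ by the Riemann--Lebesgue lemma. Neither $r$ nor $e$ depends on $s$, so the theorem follows.
\end{proof}

\end{document}
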